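\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Keeping reassignment chains short in school choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seats that fall vacant after an admission round must be refilled, and each refill can vacate another seat. Feigenbaum, Kanoria, Lo and Sethuraman showed that reversing the admission lottery moves the fewest students among all permutations of the lottery, provided that demand satisfies an order condition. This paper determines what can be guaranteed without that condition. Suppose that a lottery decides the first round among $n$ students with arbitrary preferences. When $k$ seats are released, the reversed lottery moves at most $k(1+\ln(n/k))$ students in expectation, and no method of reassignment improves this guarantee by more than one move per seat. In every market, the reversed lottery is also within a factor $(1+o(1))\ln n$ of the fewest moves possible. This factor is asymptotically optimal among waitlist orders that ignore preferences. The same bounds hold for a fresh lottery. Neighborhood priorities make such bounds impossible.
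\end{abstract}

\section{Introduction}

One empty seat can move many students. After a city announces its school assignments, some families leave for private schools and some schools add places. A student who takes one of these seats gives up her own, which is then offered to someone else. These chains delay the final assignment and are costly for families and schools. Their length depends on the order in which schools call students from their waitlists.

To see how much the order matters, consider three students who all rank four single-seat schools as A, B, C, D. School A opens late, so the lottery places the students at B, C and D. If the waitlists follow the lottery, the student at B moves to A, the student at C moves to B, and the student at D moves to C. If the waitlists follow the lottery in reverse, the student at D takes the new seat. Nobody wants the seat she leaves, so the chain stops after one move.

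\citet{FKLS} (FKLS hereafter) proposed the reversed lottery and gave it a theoretical basis. They study a continuum economy under an \emph{order condition}, which says roughly that schools are ranked in the same way by their cutoffs in both rounds. Under this condition, reversal moves the fewest students among all permutations of the lottery. When the condition fails, their case for reversal rests on simulations with data from New York City. This leaves a basic question open: what does the reversed lottery guarantee when preferences and cancellations are arbitrary? To our knowledge, no general guarantee was known, even for one vacancy in a market without priorities.

This paper answers the question in two finite models. In the first, the lottery is the only priority in the first round. Preferences and capacities are unrestricted. Write $H_n=1+1/2+\cdots+1/n$. We obtain three results.

First, if $k$ seats are released, the reversed lottery moves at most $k(1+\ln(n/k))$ students in expectation, and at most $H_n$ when $k=1$. For instance, if 5\% of the students cancel, fewer than 20\% move on average. There are markets in which every way of refilling the seats needs $k\ln(n/k)$ moves, and $H_n$ moves when $k=1$. Reversal is therefore exactly optimal in the worst case for one seat, and optimal to within one move per seat in general.

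Second, we compare reversal, market by market, with a planner who observes all preferences and moves as few students as possible. The ratio of expected moves is at most $(1+o(1))\ln n$, and no waitlist order that ignores preferences has an asymptotically smaller ratio. A logarithmic factor remains even if the benchmark is the best permutation of the lottery, as in FKLS. The worst-case cost of dropping the order condition is thus a factor $\Theta(\log n)$.

Third, these guarantees hold for every waitlist order that does not reward luck in the first round. This includes a fresh lottery, a separate lottery at each school, and any fixed ranking by need. By contrast, reusing the first lottery in its original direction can make one vacancy move all $n$ students.

The intuition is as follows. Stop the first round when $r$ students have yet to choose. At most $k$ of them can later obtain seats at the schools that are already full. The next student to choose is drawn at random from the $r$, so she should move with probability at most $k/r$. The difficulty is that whether she moves depends on what happens after her turn. We handle this with an auxiliary market in which the waiting students may apply only to schools that are already full.

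Our second model adds priorities to the first round. If all schools use the same priority groups, the first bound holds group by group. If schools have neighborhood priorities, one vacancy can force every student to move, and no waitlist order that ignores preferences comes within a sublinear factor of the planner. Our restriction on first-round priorities therefore cannot simply be removed.

We take preferences as given and count each moving student once. We do not study incentives, welfare comparisons between waitlist orders, or repeated moves by one student when seats are released gradually.

\paragraph{Related literature}
FKLS is the closest work. The two-round framework, the mechanism and the reversed lottery are theirs. Under the order condition they obtain exact optimality, as well as welfare and incentive results that have no counterpart here. Our bounds are approximate, but they hold in finite markets with no assumption on demand.

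Vacancy chains in stable matching were analyzed by \citet{BRR}. \citet{GLMV} and \citet{BCKLN} study how to compute a new stable matching close to an old one. These papers take priorities as given. A separate literature compares ways of correlating lottery draws within one round \citep{AN,Arnosti,CP}, and its criterion is student welfare rather than movement.

In online matching, \citet{CDKL} and \citet{BHR} bound the number of changes needed to maintain a matching of maximum size. Agents there have no rankings, and the objective is different. Our counting step is in the spirit of the backwards analysis of randomized algorithms \citep{Seidel}. The market in Example~\ref{ex:line} is a variant of the lost boarding pass puzzle \citep{Winkler}, and we analyze it using the theory of records \citep{Renyi}.

\section{Two models of reassignment}

\subsection{Pure lottery model}

There are $n$ students and a finite set of schools. School $s$ has $q_s\ge0$ seats in the first round. Student $i$ has a list $A_i$ of acceptable schools in strict order of preference, and she prefers each of them to being unassigned. She draws a lottery number $\tau_i$ uniformly from $(0,1)$, independently of the others. We ignore the null event of ties. In increasing order of their numbers, students take the best listed school that has a free seat. Let $\mu$ be the resulting matching. This is random serial dictatorship, or equivalently deferred acceptance (DA) with a single lottery as the only priority.

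Before the second round, each capacity rises to $q'_s\ge q_s$. Each list is cut to an initial segment $A'_i$, which may be empty or the whole list. These changes do not depend on the lottery. Student $i$ \emph{cancels} if $\mu(i)$ is a school that is missing from $A'_i$. Whether she cancels can thus depend on the school she received. The number of \emph{released seats} is
\[
k=\sum_s(q'_s-q_s)+\#\{\text{students who cancel}\}.
\]

Student $i$ \emph{wants} school $s$ if $s\in A'_i$ and she prefers $s$ to $\mu(i)$. Every school she wants was full at her turn. A \emph{reassignment} is a matching $\mu'$ that respects the new capacities and lists and satisfies two requirements.
\begin{itemize}
\item \textbf{Guarantee.} If $\mu(i)\in A'_i$, then $i$ receives $\mu(i)$ or a school she wants.
\item \textbf{No waste.} If $s\in A'_i$ and $i$ prefers $s$ to $\mu'(i)$, then $s$ is full under $\mu'$.
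\end{itemize}
Student $i$ \emph{moves} if $\mu'(i)$ is a school other than $\mu(i)$. In that case she wants $\mu'(i)$.\footnote{We count previously unassigned students who receive a seat. Our bounds in terms of $k$ therefore also apply if only transfers between schools are counted. In all our examples, every move is such a transfer.} Let $\nu$ be the smallest number of moves in any reassignment. Both $k$ and $\nu$ depend on the lottery only through the order of the students.

A \emph{waitlist policy} gives each school a strict order of the students. The order may depend on names, lottery numbers and additional independent randomness, but not on preferences. In the second round, each school ranks its first-round students at the top and the others in waitlist order. Student-proposing DA is then run with the new lists and capacities. A school never rejects its own first-round students, so the outcome is a reassignment.

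A policy is \emph{monotone} if, once the additional randomness is fixed, each school $s$ orders students by a score $f_s(i,\tau_i)$ that is nondecreasing in $\tau_i$. Higher scores come first, and ties follow a fixed order of names. The \textbf{Reverse policy} uses the score $\tau_i$ and is monotone. So is every \textbf{Independent policy}, whose scores do not depend on $\tau$. The \textbf{Forward policy} uses the score $-\tau_i$ and is not monotone. Throughout the proofs of the upper bounds, we fix a monotone policy and its additional randomness.

We use two standard facts. A matching is \emph{stable} if no student prefers to her assignment a listed school that has a free seat or holds a student of lower priority.
\begin{itemize}
\item[(F1)] DA produces a stable matching, and its outcome does not depend on the order in which applications are made \citep{GS,MW,DF}.
\item[(F2)] All stable matchings of a market assign the same set of students \citep{GaleSot,Roth}.
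\end{itemize}

We now define the auxiliary market. For a lottery threshold $t$, let
\[
P_t=\{i:\tau_i<t\},\qquad Q_t=\{i:\tau_i\ge t\},
\]
and let $C_t$ be the set of schools with no free first-round seat after the students in $P_t$ have chosen. The market $\Gamma_t$ has capacities $q'$. A student in $P_t$ has the list $A'_i$. A student in $Q_t$ has a \emph{shortened list}, namely the longest initial segment of $A'_i$ contained in $C_t$. Each school ranks at the top the students of $P_t$ whom it admitted in the first round, and ranks all others by their scores. Let $M_t$ be the set of students in $Q_t$ who receive a seat when DA is run in $\Gamma_t$.

\begin{lemma}\label{lem:aux}
In the pure lottery model, under a monotone policy:\\
(1) If student $i$ moves, then $i\in M_{\tau_i}$.\\
(2) Fix $t$ and the numbers of all students other than $i$. If $i\in M_t$ when $\tau_i=t$, then $i\in M_t$ whenever $\tau_i\ge t$.\\
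(3) For every $t$, $|M_t|\le k$. Moreover, if $O$ is the set of students who move in any given reassignment, then $|M_t\setminus O|\le|O|$.
\end{lemma}

\begin{proof}
We start with two observations about DA in $\Gamma_t$. First, a student $j\in P_t$ with $\mu(j)\in A'_j$ is never rejected by $\mu(j)$. She ends at $\mu(j)$ or at a school she wants, and every school she wants is in $C_t$. Second, a student $j\in Q_t$ has $\mu(j)\notin C_t$. Hence she wants every school on her shortened list.

(1) Let $t=\tau_i$. The schools that $i$ wants form an initial segment of $A'_i$ and were full at her turn. They are therefore all on her shortened list. Every list in $\Gamma_t$ is an initial segment of the corresponding second-round list. Also, no student in $Q_t$ applies in $\Gamma_t$ to her own first-round school, so schools rank their applicants as they do in the second round. A run of DA in $\Gamma_t$ is thus the beginning of a run of DA in the second round. By (F1), completing that run gives the second-round outcome. If $i\notin M_t$, she has already been rejected by every school she wants, and she does not move.

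(2) This is an instance of the fact that DA respects improvements in priority \citep{BS}. We include the argument. As $\tau_i$ increases from $t$, the sets $P_t$ and $C_t$ and all lists in $\Gamma_t$ stay the same. Student $i$ weakly rises in every school's order, and the relative order of the others is unchanged. Suppose that DA leaves $i$ unassigned at some $\tau_i>t$. The resulting matching remains stable when $\tau_i$ is reset to $t$, because $i$ holds no seat and her priority only falls. By (F2), DA leaves her unassigned at $\tau_i=t$ as well.

(3) The schools in $C_t$ admitted $\sum_{s\in C_t}q_s$ students in the first round, all from $P_t$. By the first observation, those who do not cancel occupy seats at schools in $C_t$ in the outcome of $\Gamma_t$. At most $k$ second-round seats remain at these schools, and every student in $M_t$ occupies one of them. Hence $|M_t|\le k$.

For the second claim, let $\mu^*$ be the given reassignment. Let $F$ be the set of schools in $C_t$ that are full under $\mu^*$. A student outside $O$ receives her first-round school or no school under $\mu^*$. Since $\mu^*$ has no waste, every school in $C_t$ that she wants belongs to $F$.

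Let $B$ be the set of students outside $O$ whom $\mu^*$ places at a school in $F$. These students held the same schools in the first round, so they belong to $P_t$ and do not cancel. By the first observation, they end at schools in $F$ in the outcome of $\Gamma_t$. By the second observation, so do the students in $M_t\setminus O$. The two groups are disjoint. Since the schools in $F$ are full under $\mu^*$,
\[
|B|+|M_t\setminus O|\le\sum_{s\in F}q'_s\le|B|+|O|. \qedhere
\]
\end{proof}

The next step converts these counts into probabilities. Let $T_i$ be the set of $t\in(0,1)$ such that $i\in M_t$ when her number is replaced by $t$. This set depends only on the other students' numbers. It is a finite union of intervals, and we write $|T_i|$ for its length. Define
\[
w_i=\int_0^{\tau_i}\frac{\mathbf 1[t\in T_i]}{1-t}\,dt .
\]

\begin{lemma}\label{lem:weight}
In the pure lottery model, under a monotone policy:\\
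(1) $\Pr[i\text{ moves}]\le\E w_i\le1$.\\
(2) $\E\max\{w_i-\lambda,0\}\le e^{-\lambda}\,\E w_i$ for every $\lambda\ge0$.\\
(3) For every lottery and every set $J$ of students,
\[
\sum_{i\in J}w_i\le\int_0^1\frac{|M_t\cap J|}{1-t}\,dt .
\]
\end{lemma}

\begin{proof}
For the first two parts, condition on the numbers of all students other than $i$. Then $T_i$ is fixed and $\tau_i$ is uniform.

(1) By Lemma~\ref{lem:aux}(1), $i$ moves only if $\tau_i\in T_i$, which has probability $|T_i|$. Also,
\[
\E w_i=\int_{T_i}\frac{\Pr[\tau_i\ge t]}{1-t}\,dt=|T_i|\le1.
\]

(2) Let $\Lambda(u)=\int_0^u\mathbf 1[t\in T_i]/(1-t)\,dt$, which is continuous and nondecreasing on $[0,1)$. For $x\ge0$, let $u(x)=\sup\{u\in[0,1):\Lambda(u)\le x\}$. Then $\Pr[w_i>x]=1-u(x)$. If $u(x+\lambda)<1$, continuity gives
\[
\lambda=\Lambda(u(x+\lambda))-\Lambda(u(x))\le\int_{u(x)}^{u(x+\lambda)}\frac{dt}{1-t}=\ln\frac{1-u(x)}{1-u(x+\lambda)}.
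\]
Hence $\Pr[w_i>x+\lambda]\le e^{-\lambda}\Pr[w_i>x]$. This inequality is trivial if $u(x+\lambda)=1$. Integrating it over $x\ge0$ proves the claim.

(3) If $t\in T_i$ and $t\le\tau_i$, then $i\in M_t$ by Lemma~\ref{lem:aux}(2). Sum over $i\in J$ and integrate.
\end{proof}

Our bounds are expressed through the concave function
\[
h_n(x)=\sum_{r=1}^n\min\{x/r,1\},\qquad x\ge0.
\]
It satisfies $h_n(x)\le xH_n$. For $0<x\le n$, comparing each term with $x/n$ and the sum with an integral gives
\begin{equation}\label{eq:h}
x\le h_n(x)\le x\bigl(1+\ln(n/x)\bigr).
\end{equation}
The function arises as follows. The variable $|Q_t|$ is binomial with parameters $n$ and $1-t$. For $1\le r\le n$,
\[
\int_0^1\frac{\Pr[|Q_t|=r]}{1-t}\,dt=\binom nr\int_0^1(1-t)^{r-1}t^{n-r}\,dt=\frac1r .
\]
The order of the students is independent of the sorted lottery numbers, and the latter determine $|Q_t|$. So every nonnegative function $X$ of the order satisfies
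\begin{equation}\label{eq:count}
\E\int_0^1\frac{\min\{X,|Q_t|\}}{1-t}\,dt=\E h_n(X).
\end{equation}

\begin{proposition}\label{prop:absolute}
In the pure lottery model, under a monotone policy, the expected number of moves is at most $\E h_n(k)$. In particular:\\
(1) It is at most $H_n$ if at most one seat is released.\\
(2) It is at most $\bar k\,(1+\ln(n/\bar k))$ if $\bar k=\E k\in(0,n]$.
\end{proposition}

\begin{proof}
We have $|M_t|\le\min\{k,|Q_t|\}$ by Lemma~\ref{lem:aux}(3). Lemma~\ref{lem:weight} and \eqref{eq:count} then give
\[
\E[\text{moves}]\le\E\sum_iw_i\le\E\int_0^1\frac{|M_t|}{1-t}\,dt\le\E h_n(k).
\]
Part (1) follows from $h_n(1)=H_n$. Part (2) follows from Jensen's inequality and \eqref{eq:h}.
\end{proof}

The following market shows that the bound is attained. It is also the building block for our later lower bounds.

\begin{example}\label{ex:line}
The \emph{line market} has students $1,\dots,p$ and schools $s_1,\dots,s_{p+1}$. Student $i$ lists $s_i,s_{i+1},\dots,s_{p+1}$ in that order. School $s_1$ has no seat in the first round and one seat in the second. Every other school has one seat, and the lists do not change. We call student $1$ the \emph{head}.

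Student $i$ is a \emph{record} if $\tau_i>\tau_j$ for all $j<i$. Let $1=i_1<\dots<i_Y$ be the records, and put $i_{Y+1}=p+1$. The events that the different students are records are independent, and student $i$ is a record with probability $1/i$ \citep{Renyi}. Thus $\E Y=H_p$ and $\operatorname{Var}Y\le H_p$.

\textbf{First round}: Every non-record $i$ receives $s_i$, and record $i_r$ receives $s_{i_{r+1}}$. These schools are distinct, so by induction along the lottery order each is free at its recipient's turn. It remains to check that record $i_r$ has no better option. School $s_{i_r}$ either has no seat or has gone to $i_{r-1}$, who chose earlier. Each school $s_j$ with $i_r<j<i_{r+1}$ has gone to the non-record $j$, who also chose earlier.

\textbf{Second round}: In every reassignment, exactly the $Y$ records move. The non-records hold their first choices and stay. Suppose that the records before $i_r$ receive their first choices. Apart from $i_r$, only students with smaller indices list $s_{i_r}$, and they are all placed elsewhere. Unless $i_r$ receives $s_{i_r}$, that school is empty and there is waste. By induction, every record moves to her first choice.
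\end{example}

\begin{proposition}\label{prop:tight}
For every $1\le k\le n$, there is a market with $n$ students and $k$ released seats in which
\[
\E\nu=kH_{\lfloor n/k\rfloor}\ge k\ln(n/k).
\]
Hence monotone policies have the best possible worst case for $k=1$, and are within $k$ moves of it for every $k$.
\end{proposition}

\begin{proof}
Take $k$ disjoint line markets with $p=\lfloor n/k\rfloor$ students each, and give any remaining students empty lists. Example~\ref{ex:line} gives $\E\nu=kH_p$, and $H_p\ge\ln(p+1)\ge\ln(n/k)$. Now compare with Proposition~\ref{prop:absolute}.
\end{proof}

In many markets $\nu$ is much smaller than this worst case, and it can be smaller than $k$. We therefore compare monotone policies with $\nu$ directly.

\begin{proposition}\label{prop:ratio}
In the pure lottery model, let $\bar\nu=\E\nu$. Under a monotone policy, the expected number of moves is zero if $\bar\nu=0$. Otherwise it is at most
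\[
\bigl(L+\ln(1+L)+2\bigr)\,\bar\nu,\qquad\text{where }L=\min\{H_n,\ 1+\ln(n/\bar\nu)\}.
\]
In particular, it is at most $(\ln n+O(\ln\ln n))\,\bar\nu$ in every market.
\end{proposition}

\begin{proof}
Let $W=\E\sum_iw_i$. By Lemma~\ref{lem:weight}(1), $W$ is finite and bounds the expected number of moves. For each lottery order, fix a reassignment with $\nu$ moves, and let $O$ be its set of moving students. We bound the weights inside and outside $O$ separately.

By Lemma~\ref{lem:aux}(3), $|M_t\setminus O|\le\min\{\nu,|Q_t|\}$. Lemma~\ref{lem:weight}(3) and \eqref{eq:count} give
\[
\E\sum_{i\notin O}w_i\le\E h_n(\nu).
\]
Next, for every $\lambda>0$ and every lottery,
\[
\sum_{i\in O}w_i\le\lambda\nu+\sum_i\max\{w_i-\lambda,0\}.
\]
The last sum runs over all students, so the dependence of $O$ on the lottery causes no difficulty. By Lemma~\ref{lem:weight}(2), its expectation is at most $e^{-\lambda}W$. Adding the two bounds yields
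\[
(1-e^{-\lambda})\,W\le\E h_n(\nu)+\lambda\bar\nu .
\]
If $\bar\nu=0$, this gives $W=0$. Otherwise $\E h_n(\nu)\le h_n(\bar\nu)\le L\bar\nu$, and $L\ge1$ because $\bar\nu\le n$. Taking $\lambda=\ln(1+L)$, we obtain
\[
W\le\Bigl(1+\frac1L\Bigr)\bigl(L+\ln(1+L)\bigr)\bar\nu\le\bigl(L+\ln(1+L)+2\bigr)\bar\nu . \qedhere
\]
\end{proof}

So far, the changes between the rounds have been fixed before the lottery. Under an Independent policy, a similar bound holds even if the set of departing students is chosen afterwards by an adversary.

\begin{proposition}\label{prop:adaptive}
In the pure lottery model, fix an Independent policy. For a set $K$ of students, consider the second round in which the lists of $K$ become empty and nothing else changes. With probability at least $1-1/n$, at most $5|K|H_n$ students move, simultaneously for all nonempty $K$.
\end{proposition}

\begin{proof}
Fix $K$ and let $\kappa=|K|$. Let $t_j$ be the $j$th smallest lottery number. Since the scores do not depend on $\tau$, the market $\Gamma_{t_j}$ is determined by the identities and order of the first $j-1$ students. By Lemma~\ref{lem:aux}(3), $|M_{t_j}|\le\kappa$. Given the first $j-1$ students, the $j$th therefore belongs to $M_{t_j}$ with probability at most $\kappa/(n-j+1)$.

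Let $X$ count the positions $j$ at which this happens. By Lemma~\ref{lem:aux}(1), at most $X$ students move. Conditioning on one position at a time gives
\[
\E e^X\le\prod_{r=1}^n\Bigl(1+\frac{(e-1)\kappa}{r}\Bigr)\le e^{(e-1)\kappa H_n}.
\]
By Markov's inequality, $\Pr[X>5\kappa H_n]\le e^{-3\kappa H_n}\le n^{-3\kappa}$. There are at most $n^\kappa$ sets of size $\kappa$, so the total failure probability is at most $\sum_{\kappa=1}^nn^{-2\kappa}\le1/n$.
\end{proof}

\subsection{Priority model}

We now let priorities take precedence over the lottery in the first round. Reassignments and waitlist policies are defined as before.

Suppose first that all schools use the same priority groups $I_1,\dots,I_g$, with sizes $n_1,\dots,n_g$. Earlier groups choose first, and the lottery orders the students within each group. We represent this by drawing the number of a student in $I_c$ uniformly from $(c-1,c)$. Since scores may depend on names, a monotone policy can respect the groups and reverse the lottery within each of them.

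\begin{proposition}\label{prop:groups}
With common priority groups, under a monotone policy, the expected number of moves is at most $\sum_{c=1}^g\E h_{n_c}(k)$. For one released seat, the bound is $\sum_cH_{n_c}$, and there is a market in which $\E\nu$ equals it.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:aux} does not use the distribution of the numbers, so the lemma still holds. For $i\in I_c$, define $T_i\subseteq(c-1,c)$ as before, and let
\[
w_i=\int_{c-1}^{\tau_i}\frac{\mathbf 1[t\in T_i]}{c-t}\,dt .
\]
The proofs of Lemma~\ref{lem:weight}(1) and (3) apply on this interval. The expected number of moves in $I_c$ is therefore at most
\[
\E\int_{c-1}^c\frac{\min\{k,|Q_t\cap I_c|\}}{c-t}\,dt=\E h_{n_c}(k),
\]
where the equality is \eqref{eq:count} for the numbers of group $c$. Summing over $c$ proves the bound.

For tightness, take the line market with $n$ students, indexed so that earlier groups have smaller indices. In every reassignment exactly the records move. The $j$th student of a group is a record with probability $1/j$, so $\E\nu=\sum_cH_{n_c}$.
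\end{proof}

Priorities that differ across schools behave differently, because they can protect a long chain from the lottery.

\begin{example}\label{ex:neighborhood}
There are students $1,\dots,p$ and schools $s_1,\dots,s_{p+1}$, with the capacities of Example~\ref{ex:line}. Student $i$ lists only $s_i$ and then $s_{i+1}$. She is the only resident of the neighborhood of $s_{i+1}$ and has top first-round priority there. The first round is DA with the remaining ties broken by lottery.

\textbf{Number of moves}: Student $1$ cannot attend $s_1$ and claims $s_2$. Student $2$ then claims $s_3$, and so on, whatever the lottery. When $s_1$ opens, the induction in Example~\ref{ex:line} shows that every reassignment moves all $p$ students. Thus Proposition~\ref{prop:absolute} has no counterpart here.

\textbf{Comparison with the planner}: Take two copies of this market, with $p=\lfloor n/2\rfloor$, that share the school $s_1$. Add a spare school with one seat. In version $c\in\{1,2\}$, student $1$ of copy $c$ lists the spare school in place of $s_2$. Moving her alone to $s_1$ is a reassignment, so $\nu=1$. A waitlist policy cannot tell the versions apart. In one of them, it gives $s_1$ to the other copy with probability at least $1/2$, and then $p$ students move. Every waitlist policy thus has a ratio of at least $\lfloor n/2\rfloor/2$ in some market.
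\end{example}

\section{Comparison of waitlist policies}

We return to the pure lottery model. Section~\ref{sec:any} shows that no policy has an asymptotically better ratio than the one in Proposition~\ref{prop:ratio}. Section~\ref{sec:fr} compares the Forward and Reverse policies. In both constructions, any students left over receive empty lists.

\subsection{All waitlist policies}\label{sec:any}

\begin{proposition}\label{prop:lower}
For all sufficiently large $n$ and every waitlist policy, there is a market with $n$ students in which $\nu=1$ for every lottery, while the expected number of moves is at least $\ln n-O((\ln n)^{2/3})$.
\end{proposition}

\begin{proof}
Let $b=\lceil(\ln n)^{1/3}\rceil$ and $p=\lfloor n/b\rfloor$. Take $b$ line markets with $p$ students each. Identify their first schools as one school $s^*$, which has no seat in the first round and one seat in the second. Add a spare school with one seat. In version $c\in\{1,\dots,b\}$ of this market, the head of line $c$ lists only $s^*$ and then the spare school. All versions have the same students, schools and capacities.

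In version $c$, moving the head of line $c$ to $s^*$ and leaving everyone else in place is a reassignment. Indeed, nobody else lists the spare school, and nobody wants a school that had a free seat at the end of the first round. Since $s^*$ must be filled, $\nu=1$.

All heads list $s^*$ first. The policy therefore gives it to the head who is highest on its waitlist, say the head of line $J$. Let $Y_d$ be the number of records in line $d$. Neither $J$ nor the $Y_d$ depend on the version. In version $c\ne J$, the induction in Example~\ref{ex:line} shows that all $Y_J$ records of line $J$ move. Averaged over the versions, the expected number of moves is thus at least $(1-1/b)\,\E\min_dY_d$. Moreover,
\[
H_p-\E\min_dY_d\le\E\max_d|Y_d-H_p|\le\Bigl(\sum_d\operatorname{Var}Y_d\Bigr)^{1/2}\le\sqrt{bH_p}.
\]
In some version, the expected number of moves is therefore at least
\[
\Bigl(1-\frac1b\Bigr)\bigl(H_p-\sqrt{bH_p}\bigr)=\ln n-O\bigl((\ln n)^{2/3}\bigr). \qedhere
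\]
\end{proof}

\subsection{Forward and Reverse policies}\label{sec:fr}

Under the order condition, FKLS show that the Reverse policy never moves more students than the Forward policy. Without the condition, either policy can move fewer students, but the two possible losses are of very different sizes.

\begin{proposition}\label{prop:compare}
For all sufficiently large $n$, there are markets with $n$ students and one released seat in which:\\
(1) The Forward policy moves $n$ students and the Reverse policy moves one.\\
(2) The Forward policy moves at most $3$ students in expectation, and the Reverse policy moves at least $\ln n-O(\ln\ln n)$.
\end{proposition}

\begin{proof}
(1) Let all students list $s_1,\dots,s_{n+1}$ in that order, with the capacities of Example~\ref{ex:line}. The $j$th student in the lottery receives $s_{j+1}$ in the first round. Under the Forward policy, she moves to $s_j$, by induction on $j$. Under the Reverse policy, the last student receives $s_1$, and by the same induction the others keep their schools.

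(2) Let $b=\lceil H_n\rceil$ and $p=\lfloor n/b\rfloor-1$. Take $b$ line markets with $p$ students each that share their first school $s^*$, as above. To each line $d$, add two single-seat schools $a_d$ and $z_d$, and a \emph{rival} who lists $a_d$ and then $z_d$. Insert $a_d$ directly after $s^*$ in the list of the head of line $d$.

Suppose that the head of line $J$ receives $s^*$. Nobody moves in any other line, since a move there would be a Pareto improvement on serial dictatorship with unchanged seats. In line $J$ there are two cases. If the head chose before her rival, she held $a_J$, and students $2,\dots,p$ hold their first choices. Exactly two students move, the head and the rival. If the rival chose first, the rival holds her first choice and the line is as in Example~\ref{ex:line}. Exactly the records of line $J$ move.

Let $u$ be the number of the head of line $J$. Under both policies, $J$ and $u$ are determined by the heads' numbers. Given those numbers, the rival chooses first with probability $u$. Independently of this, student $j+1$ of the line is a record with probability $(1-u^j)/j$, for $1\le j\le p-1$.

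Under the Forward policy, $u$ is the smallest of $b$ uniform variables, so $\E u=1/(b+1)$. The expected number of moves is at most
\[
2+\frac{1+H_{p-1}}{b+1}\le3 .
\]
Under the Reverse policy, $u$ is the largest of them, so $\E u^j=b/(b+j)$. The expected number of moves is at least
\[
\sum_{j=1}^{p-1}\frac{\E u-\E u^{j+1}}{j}
=\frac{b}{b+1}\sum_{j=1}^{p-1}\frac1{b+j+1}
=\frac{b}{b+1}\bigl(H_{b+p}-H_{b+1}\bigr).
\]
This equals $\ln n-O(\ln\ln n)$.
\end{proof}

Every permutation of the lottery produces a reassignment and so moves at least $\nu$ students. Propositions~\ref{prop:ratio} and~\ref{prop:compare} together show that the worst-case ratio between the Reverse policy and the best permutation for a given market lies between $(1/3-o(1))\ln n$ and $(1+o(1))\ln n$.

\section{Conclusion}

A first round decided by lottery leaves an assignment that is easy to repair, whatever the students' preferences. Each released seat causes only logarithmically many moves on average, as long as the waitlists do not favor the students who were lucky the first time. Reversing the lottery and drawing a new one both achieve this. Up to lower-order terms, neither the worst-case number of moves nor the ratio to an informed planner can be improved by another waitlist policy.

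Two questions remain. For $k\ge2$ released seats, our upper and lower bounds differ by up to one move per seat. When seats are released one at a time, a student may move repeatedly, and it would be useful to know whether some policy keeps the total number of moves logarithmic per seat.

\end{document}
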